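\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\grade{\operatorname{grade}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\pd{\operatorname{pd}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\Gdim{\operatorname{G-dim}}
\def\Gid{\operatorname{Gid}}
\def\Hdim{\operatorname{H-dim}}
\def\Rfd{\operatorname{Rfd}}
\def\rfd{\operatorname{rfd}}
\def\CIdim{\operatorname{CI-dim}}
\def\lt{\otimes^{\mathbf{L}}}
\def\D{\mathcal{D}}
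\def\T{\mathsf{T}}
\def\E{\mathsf{E}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\begin{document}
\title{Optimal ranges for Ext modules of finite homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a commutative Noetherian local ring $R$.
When $N$ has finite projective dimension, we prove that $M$ has finite projective (resp.\ Gorenstein) dimension as soon as $\operatorname{Ext}^i_R(M,N)$ does for all $i$ up to the small restricted flat dimension $\operatorname{rfd}_RM$.
This improves a theorem of Kimura and answers a question of Holanda, Jorge-P\'erez, and Mendoza-Rubio.
We also weaken the hypothesis on $N$.
If $\operatorname{Ext}^i_R(M,N)$ has finite projective dimension for all $i\le\max\{\operatorname{rfd}_RM,\operatorname{depth}N\}$ and one of $M$ and $N$ has finite Gorenstein (resp.\ Gorenstein injective) dimension, then both have finite projective (resp.\ injective) dimension.
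Both ranges are optimal, and $\operatorname{rfd}_RM$ cannot be replaced by $\operatorname{depth}R-\operatorname{depth}M$.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian.
Fix a local ring $R$ and two nonzero finitely generated $R$-modules $M$ and $N$.
We write $\Hdim$ for either the projective dimension $\pd$ or the Gorenstein dimension $\Gdim$.

Formulas relating the homological dimensions of $M$, $N$ and $\RHom_R(M,N)$ go back to Foxby \cite{F}.
They have recently been strengthened by Martins, Mendoza-Rubio, and Nason \cite{MMN} and by Christensen and Soto Levins \cite{CS}.
For example, if $\pd_RN$ and $\Hdim_R\RHom_R(M,N)$ are finite, then so is $\Hdim_RM$.
Such hypotheses concern the whole complex $\RHom_R(M,N)$, which is unbounded in general.
Our subject is how many of its cohomology modules need to be inspected.

Holanda, Jorge-P\'erez, and Mendoza-Rubio \cite{HJM} asked whether, when $\pd_RN<\infty$, it is enough that $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le\depth R$.
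The answer is known to be affirmative when $R$ is Cohen--Macaulay or $N=R$; see \cite{DHM,HJM}.
Over an arbitrary local ring, Kimura \cite[Theorem 1.1]{K} proved that the range $0\le i\le\Rfd_RM$ suffices, where $\Rfd_RM$ is the large restricted flat dimension.
This number can exceed $\depth R$, so the original question is not covered.
Kimura also left open whether $\Rfd_RM$ can be lowered to $\depth R-\depth M$.

We settle both problems.
The appropriate invariant is the \emph{small restricted flat dimension} of Christensen, Foxby, and Frankild \cite{CFF},
$$
\rfd_RM=\sup\{\grade\p-\depth M_\p\mid\p\in\spec R\},
$$
which satisfies $\depth R-\depth M\le\rfd_RM\le\min\{\Rfd_RM,\depth R\}$.

\begin{thm}[Corollary \ref{corA}]\label{mainA}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$.
If $\pd_RN<\infty$ and $\Hdim_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\rfd_RM$, then $\Hdim_RM<\infty$.
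\end{thm}

When the Ext modules have finite projective dimension, the hypothesis $\pd_RN<\infty$ can be turned into a conclusion.
It is enough to assume that either module has finite Gorenstein dimension, and there is a parallel statement for the Gorenstein injective dimension $\Gid$.

\begin{thm}[Corollary \ref{corB}]\label{mainB}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$.
Suppose that $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\max\{\rfd_RM,\depth N\}$.
\begin{enumerate}[\rm(1)]
\item If $\Gdim_RM<\infty$ or $\Gdim_RN<\infty$, then $\pd_RM<\infty$ and $\pd_RN<\infty$.
\item If $\Gid_RM<\infty$ or $\Gid_RN<\infty$, then $\id_RM<\infty$ and $\id_RN<\infty$.
\end{enumerate}
\end{thm}

The range here is contained in $0\le i\le\dim R$.
No dualizing complex is assumed, and over a Gorenstein ring the hypotheses in (1) and (2) hold automatically.
The cases $\Gdim_RN<\infty$ and $\Gid_RM<\infty$ were known under the assumption that the whole complex $\RHom_R(M,N)$ has finite projective dimension; see \cite[Theorem 1.1]{MMN} and \cite[Remarks 3.3 and 3.5]{CS}.
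When $R$ is Gorenstein, $M$ has finite length and $N$ is maximal Cohen--Macaulay, Theorem \ref{mainB} is Matlis dual to a case of a theorem of Celikbas, Dey, and Kobayashi \cite{CDK} on tensor products.

Neither range can be shortened.
Proposition \ref{sharp} shows this for all values of $\depth R$, $\rfd_RM$ and $\depth N$ such that the last two do not exceed the first.
Example \ref{counter} gives a negative answer to Kimura's problem: the best bound in Theorem \ref{mainA} depending only on $\depth R$ and $\depth M$ is $\depth R$ itself.
As a complement, we prove in Proposition \ref{inj} that if $\id_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\dim R$, then $\pd_RM$ and $\id_RN$ are both finite.

Like Kimura, we work with a truncation $P$ of $\RHom_R(M,N)$.
Instead of tensoring it with a dualizing complex, we dualize it into $R$.
This produces an approximation in the spirit of Auslander and Bridger \cite{AB}, through which every morphism to a complex of small enough restricted flat dimension factors.
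In the situation of Theorem \ref{mainA}, it exhibits $\RHom_R(N,M)$ as a direct summand of $\RHom_R(P,R)$.

Section 2 fixes the notation and states the questions.
The proofs are given in Section 3.
Section 4 contains the examples and a consequence for complete intersection dimension.

\section{Notation and Motivation}

We refer to \cite{C,CFH} for derived categories and Gorenstein homological dimensions.

\begin{dfn}
Let $R$ be a ring.

(1) Complexes are indexed cohomologically.
For a complex $X$, we denote by $\sup X$ and $\inf X$ the supremum and the infimum of $\{i\mid H^i(X)\ne0\}$.
Inside the derived category $\D(R)$, consider the complexes with finitely generated cohomology modules.
Those with $\sup X<\infty$ form $\D^-(R)$, those with $\inf X>-\infty$ form $\D^+(R)$, and those with both properties form $\D^{\rm b}(R)$.
Morphisms are taken in $\D(R)$.
The soft truncations fit into an exact triangle $\tau^{\le r}X\to X\to\tau^{>r}X\to(\tau^{\le r}X)[1]$.
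We put $X^*=\RHom_R(X,R)$, also when $X$ is a module, and write $\delta_X:X\to X^{**}$ for the biduality morphism.
A complex in $\D^{\rm b}(R)$ of finite projective dimension is called \emph{perfect}.

(2) When $(R,\m,k)$ is local, we use the graded $k$-vector spaces
$$
\T(X)=H^\bullet(k\lt_RX)\quad\text{and}\quad\E(Y)=H^\bullet(\RHom_R(k,Y))
$$
for $X\in\D^-(R)$ and $Y\in\D^+(R)$.
We set $\depth Y=\inf\{i\mid\E^i(Y)\ne0\}$, which is finite unless $Y\simeq0$.

(3) For a prime ideal $\p$, let $\grade\p$ be the maximal length of an $R$-regular sequence in $\p$.
By \cite[Proposition 1.2.10]{BH}, it equals $\min\{\depth R_\q\mid\q\supseteq\p\}$.
For $Y\in\D^+(R)$ we set
$$
\rfd_RY=\sup_{\p\in\spec R}(\grade\p-\depth Y_\p),\qquad
\Rfd_RY=\sup_{\p\in\spec R}(\depth R_\p-\depth Y_\p).
$$
For modules these are the small and the large restricted flat dimensions of \cite[Section 2]{CFF}.
\end{dfn}

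The following standard facts will be used freely.

\begin{rem}\label{facts}
Let $R$ be a ring.

(1) A complex $X\in\D^{\rm b}(R)$ has finite G-dimension if and only if $X^*\in\D^{\rm b}(R)$ and $\delta_X$ is an isomorphism; see \cite[Section 2.3]{C}.
The complexes of finite $\Hdim$ form a thick subcategory of $\D^{\rm b}(R)$, on which $(-)^*$ is a duality.
In particular, $\tau^{\le r}\RHom_R(M,N)$ has finite $\Hdim$ if $\Ext^i_R(M,N)$ does for all $i\le r$.
If $R$ is local, $X\in\D^{\rm b}(R)$, and $U\not\simeq0$ is perfect, then $\Hdim_R(U\lt_RX)$ is finite if and only if $\Hdim_RX$ is; see \cite[Theorem 4.2]{F} and \cite[Theorem 5.1]{IS}.

(2) Let $(R,\m,k)$ be local, $X,X'\in\D^-(R)$ and $Y\in\D^+(R)$.
The top nonzero degree of $\T(X)$ is $\sup X$, and $X$ is perfect if and only if $\dim_k\T(X)<\infty$.
Associativity and adjunction give isomorphisms of graded vector spaces
\begin{equation}\label{kunneth}
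\begin{split}
\T(X\lt_RX')&\cong\T(X)\otimes_k\T(X'),\\
\E(\RHom_R(X,Y))&\cong\Hom_k(\T(X),\E(Y)),
\end{split}
\end{equation}
natural in all variables.
Hence $\sup(X\lt_RX')=\sup X+\sup X'$ and
\begin{equation}\label{depth}
\depth\RHom_R(X,Y)=\depth Y-\sup X.
\end{equation}
If $X\in\D^{\rm b}(R)$ has finite G-dimension, then \eqref{depth} applied to $X\simeq X^{**}$ gives $\sup X^*=\depth R-\depth X$.

(3) For $Y\in\D^+(R)$ one has $\inf Y=\inf\{\depth Y_\p\mid\p\in\spec R\}$.
The infimum is attained at the associated primes of the lowest nonzero cohomology module.

(4) Let $M$ and $N$ be finitely generated $R$-modules.
By \eqref{depth}, $\RHom_R(N,M)_\p$ has the same depth as $M_\p$ whenever $N_\p\ne0$.
Thus
\begin{equation}\label{rfdhom}
\rfd_R\RHom_R(N,M)\le\rfd_RM.
\end{equation}
If $R$ is local and $M\ne0$, the definitions yield
$$
\max\{0,\depth R-\depth M\}\le\rfd_RM\le\min\{\Rfd_RM,\depth R\}.
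$$
If moreover $R$ is Cohen--Macaulay or $\Gdim_RM<\infty$, then $\Rfd_RM=\depth R-\depth M$, and so $\rfd_RM$ has the same value.

(5) Let $(R,\m,k)$ be a complete local ring.
Choose a dualizing complex $D$ with $\RHom_R(k,D)\simeq k$, so that $\depth D_\p=-\dim R/\p$ for all $\p$.
The functor $(-)^\dagger=\RHom_R(-,D)$ is a duality on $\D^{\rm b}(R)$, and $\RHom_R(X,Y)\simeq\RHom_R(Y^\dagger,X^\dagger)$ for $X,Y\in\D^{\rm b}(R)$.
One has $\id_RX<\infty$ if and only if $X^\dagger$ is perfect, and $\Gid_RX<\infty$ if and only if $\Gdim_RX^\dagger<\infty$; see \cite[Corollary 6.4]{CFrH}.
For a finitely generated module over an arbitrary local ring, finiteness of $\pd$ and of $\id$ ascends to and descends from the completion, and finiteness of $\Gid$ ascends to it; see \cite[Theorem 19.2.34]{CFH} for the last assertion.
\end{rem}

In the two questions below, $M$ and $N$ are nonzero finitely generated modules over a local ring $R$ of depth $t$.
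The first was raised in \cite{HJM} and is recorded in \cite[Questions 2.3 and 2.4]{K}.

\begin{ques}\label{QHJM}
\begin{enumerate}[\rm(1)]
\item Suppose that $\pd_RN<\infty$ and that $\Hdim_R\Ext^i_R(M,N)<\infty$ for $0\le i\le t$. Must $\Hdim_RM$ be finite?
\item If in addition $\Ext^i_R(M,N)=0$ for $1\le i\le t$, must $\Hdim_RM$ be zero?
\item Suppose that $\pd_R\Ext^i_R(M,N)<\infty$ for $0\le i\le t$. Are $\pd_RM$ and $\pd_RN$ simultaneously finite?
\end{enumerate}
\end{ques}

\begin{ques}[{\cite[Remark 3.11]{K}}]\label{QK}
In Question \ref{QHJM}(1), does the range $0\le i\le t-\depth M$ suffice?
\end{ques}

We shall see that all parts of Question \ref{QHJM} have affirmative answers, while Question \ref{QK} has a negative one.

\section{Main results}

We begin with the vanishing lemma that brings in the small restricted flat dimension.

\begin{lem}\label{vanish}
Let $R$ be a ring, $r$ an integer, $Z\in\D^-(R)$ and $Y\in\D^+(R)$.
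If $\inf Z^*>r$ and $\rfd_RY\le r$, then every morphism $Z\to Y$ is zero.
\end{lem}

\begin{proof}
Let $\p$ be a prime ideal with $Z_\p\not\simeq0$, and choose a prime $\q\supseteq\p$ with $\depth R_\q=\grade\p$.
By \eqref{depth},
$$
\depth R_\q-\sup Z_\q=\depth(Z^*)_\q\ge\inf Z^*>r.
$$
As $Z_\p$ is a localization of $Z_\q$, we get
$$
\sup Z_\p\le\sup Z_\q<\grade\p-r\le\depth Y_\p.
$$
Applying \eqref{depth} again, we see that $\depth\RHom_R(Z,Y)_\p>0$ for every prime ideal $\p$.
Remark \ref{facts}(3) now gives $H^0(\RHom_R(Z,Y))=0$.
\end{proof}

\begin{prop}\label{approx}
Let $R$ be a ring, $r$ an integer, and $X\in\D^-(R)$.
Suppose that $P=\tau^{\le r}(X^*)$ has finite G-dimension.
Then every morphism from $X$ to a complex $Y\in\D^+(R)$ with $\rfd_RY\le r$ factors through $P^*$.
\end{prop}

\begin{proof}
Let $\iota:P\to X^*$ be the natural morphism.
Put $\phi=\iota^*\delta_X:X\to P^*$, and form an exact triangle $Z\to X\xrightarrow{\phi}P^*\to Z[1]$.
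Since $P^*\in\D^{\rm b}(R)$, we have $Z\in\D^-(R)$.
Naturality of $\delta$ and the identity $(\delta_X)^*\delta_{X^*}=1$ give
$$
\phi^*\delta_P=(\delta_X)^*\iota^{**}\delta_P=(\delta_X)^*\delta_{X^*}\iota=\iota.
$$
As $\delta_P$ is an isomorphism, the cone $Z^*$ of $\phi^*$ is isomorphic to the cone $\tau^{>r}(X^*)$ of $\iota$.
Thus $\inf Z^*>r$.
For any morphism $X\to Y$, the composite $Z\to X\to Y$ vanishes by Lemma \ref{vanish}, so $X\to Y$ factors through $\phi$.
\end{proof}

Our first theorem does not require the ring to be local.

\begin{thm}\label{thmA}
Let $R$ be a ring, $M$ and $N$ finitely generated $R$-modules with $\pd_RN<\infty$, and $r\ge\rfd_RM$ an integer.
Suppose that $P=\tau^{\le r}\RHom_R(M,N)$ has finite $\Hdim$.
Then $\RHom_R(N,M)$ is a direct summand of $P^*$, and $\Hdim_{R_\p}M_\p<\infty$ for all $\p\in\supp N$.
\end{thm}

\begin{proof}
Put $X=\RHom_R(N,M)$.
Since $N$ is perfect, $X\simeq N^*\lt_RM$ belongs to $\D^{\rm b}(R)$, and
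$$
X^*\simeq\RHom_R(M,N^{**})\simeq\RHom_R(M,N).
$$
By \eqref{rfdhom} we have $\rfd_RX\le r$.
Proposition \ref{approx} therefore shows that the identity of $X$ factors through $P^*$.
So $X$ is a direct summand of $P^*$ and has finite $\Hdim$.
For $\p\in\supp N$, the complex $(N^*)_\p$ is perfect and nonzero, and Remark \ref{facts}(1) yields $\Hdim_{R_\p}M_\p<\infty$.
\end{proof}

\begin{cor}\label{corA}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$ with $\pd_RN<\infty$, and put $r=\rfd_RM$.
Then $\Hdim_RM<\infty$ if and only if $\tau^{\le r}\RHom_R(M,N)$ has finite $\Hdim$.
In particular, the following hold.
\begin{enumerate}[\rm(1)]
\item If $\Hdim_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le r$, then $\Hdim_RM<\infty$.
\item If in addition $\Ext^i_R(M,N)=0$ for all $1\le i\le r$, then $\Hdim_RM=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The ``if'' part is Theorem \ref{thmA}, and it implies (1).
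Suppose that $\Hdim_RM<\infty$.
Then $\RHom_R(M,N)\simeq M^*\lt_RN$ has finite $\Hdim$, and its supremum is
$$
\sup M^*=\depth R-\depth M=\Hdim_RM=r.
$$
This proves the ``only if'' part.
It also shows that $\Ext^r_R(M,N)\ne0$, which gives (2).
\end{proof}

\begin{cor}\label{corequiv}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$, with $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\rfd_RM$.
Then $\pd_RM<\infty$ if and only if $\pd_RN<\infty$, and $\id_RM<\infty$ if and only if $\id_RN<\infty$.
\end{cor}

\begin{proof}
If $\pd_RN<\infty$, then $\pd_RM<\infty$ by Corollary \ref{corA}.
The other three implications are known for the range $0\le i\le\depth R-\depth M$, which is contained in ours.
The implications $\pd_RM<\infty\Rightarrow\pd_RN<\infty$ and $\id_RN<\infty\Rightarrow\id_RM<\infty$ are in \cite[Section 2]{HJM}, and the remaining one is \cite[Theorem 1.2]{K}.
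\end{proof}

Since $\rfd_RM\le\depth R$, the last two corollaries answer Question \ref{QHJM} in full.

We now drop the assumption that $N$ has finite projective dimension.
In its place we use a nontrivial morphism from the truncation to $N$, supplied by the next lemma.

\begin{lem}\label{detect}
Let $(R,\m,k)$ be a local ring, $r$ an integer, and $A,B\in\D^{\rm b}(R)$ with $\sup A=0$.
Put $P=\tau^{\le r}\RHom_R(A,B)$.
Then there is a morphism $u:P\to B$ such that $\E^i(u)$ is surjective for all $i\le r$.
In particular, $\E(u)\ne0$ if $r\ge\depth B$.
\end{lem}

\begin{proof}
A minimal generator of $H^0(A)$ defines a morphism $e:R\to A$ such that $\T(e)$ is injective.
Let $u$ be the composite
$$
P\longrightarrow\RHom_R(A,B)\xrightarrow{\RHom_R(e,B)}B.
$$
The cone of the first arrow has cohomology only in degrees greater than $r$, so this arrow induces a bijection on $\E^i$ for $i\le r$.
The second arrow induces a surjection on $\E$ by \eqref{kunneth}.
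\end{proof}

We state the next theorem for complexes, so that it can also be applied to the duals $N^\dagger$ and $M^\dagger$.

\begin{thm}\label{thmB}
Let $(R,\m,k)$ be a local ring, and let $A,B\in\D^{\rm b}(R)$ be nonzero.
Let $r\ge\depth\RHom_R(A,B)$ be an integer such that $P=\tau^{\le r}\RHom_R(A,B)$ is perfect.
Then $A$ and $B$ are perfect in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $\Gdim_RB<\infty$ and $r\ge\rfd_R\RHom_R(B,A)$;
\item $\Gdim_RA<\infty$ and $r\ge\depth R-\depth\RHom_R(B,A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Shifting $A$ and $B$ by the same amount, we may assume that $\sup A=0$.
Then $r\ge\depth B$ by \eqref{depth}, and Lemma \ref{detect} provides $u:P\to B$ with $\E(u)\ne0$.
The inequality in (1) implies the one in (2), as is seen by taking $\p=\m$ in the definition of $\rfd$.
So in both cases \eqref{depth} gives
\begin{equation}\label{bound}
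\depth R-\depth A+\sup B\le r.
\end{equation}
We first show that $A$ is perfect.

Case (1).
Put $X=B^*\lt_RA\in\D^-(R)$.
As $B\simeq B^{**}$, we have $X^*\simeq\RHom_R(A,B)$.
Consider the evaluation morphism $\theta_W:W^*\lt_RA\to\RHom_R(W,A)$, which is natural in $W$ and invertible when $W$ is perfect.
By Proposition \ref{approx}, $\theta_B$ factors through $P^*$.
Since
$$
\theta_P\circ(u^*\lt_RA)=\RHom_R(u,A)\circ\theta_B
$$
and $\theta_P$ is invertible, the morphism $u^*\lt_RA$ also factors through $P^*$.
The latter complex is perfect, so the linear map
$$
\T(u^*\lt_RA)=\T(u^*)\otimes_k1_{\T(A)}
$$
has finite rank.
On the other hand, $u$ is isomorphic to $u^{**}$, so \eqref{kunneth} identifies $\E(u)$ with $\Hom_k(\T(u^*),\E(R))$.
Hence $\T(u^*)\ne0$.
It follows that $\T(A)$ is finite-dimensional, that is, $A$ is perfect.

Case (2).
This time we use the evaluation morphism $\eta_W:A^*\lt_RW\to\RHom_R(A,W)$, which is again natural in $W$ and invertible when $W$ is perfect.
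We have $\sup A^*=\depth R-\depth A$, so $\sup(A^*\lt_RB)\le r$ by \eqref{bound}.
Therefore $\eta_B$ factors through the natural morphism $\iota:P\to\RHom_R(A,B)$.
Since $\RHom_R(A,u)\circ\eta_P=\eta_B\circ(A^*\lt_Ru)$ and $\eta_P$ is invertible, we can write
$$
\RHom_R(A,u)=\iota g\quad\text{for some }g:\RHom_R(A,P)\to P.
$$
Identify $P$ with $P^{**}$, and identify $\RHom_R(W,P)$ with $(W\lt_RP^*)^*$ naturally in $W$.
Both $P^*$ and $A\lt_RP^*$ have finite G-dimension, and $(-)^*$ is a duality on such complexes.
Thus $g=h^*$ for some morphism $h:P^*\to A\lt_RP^*$.

Let $F$ be the minimal free resolution of $A$, and let $q:A\simeq F\to F^{\le-n}$ be the projection onto the quotient complex consisting of the terms in degrees at most $-n$.
The complex $P^*$ is isomorphic to a bounded complex of free modules.
So, for $n$ large, every morphism $P^*\to F^{\le-n}\lt_RP^*$ is zero for degree reasons.
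Fix such an $n$.
Then
$$
g\circ\RHom_R(q,P)=\bigl((q\lt_RP^*)\circ h\bigr)^*=0,
$$
and hence $\RHom_R(q,u)=\iota g\circ\RHom_R(q,P)=0$.
Applying $\E$ and using \eqref{kunneth}, we obtain $\Hom_k(\T(q),\E(u))=0$.
As $\E(u)\ne0$, this forces $\T(q)=0$.
But $F$ is minimal, so $\T(q)$ maps onto $k\otimes_RF^{\le-n}$.
Therefore $F^{\le-n}=0$, and $A$ is perfect.

In both cases we now have $\RHom_R(A,B)\simeq A^*\lt_RB$, and the supremum of this complex is at most $r$ by \eqref{bound}.
So $A^*\lt_RB\simeq P$ is perfect, and $B$ is perfect by Remark \ref{facts}(1).
\end{proof}

\begin{cor}\label{corB}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$, with $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\max\{\rfd_RM,\depth N\}$.
\begin{enumerate}[\rm(1)]
\item If $M$ or $N$ has finite G-dimension, then both have finite projective dimension.
\item If $M$ or $N$ has finite Gorenstein injective dimension, then both have finite injective dimension.
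\end{enumerate}
\end{cor}

\begin{proof}
Put $t=\depth R$.
By \eqref{depth}, the complexes $\RHom_R(M,N)$ and $\RHom_R(N,M)$ have depths $\depth N$ and $\depth M$, respectively.

(1) In view of Remark \ref{facts}(4), Theorem \ref{thmB} applies with $A=M$, $B=N$ and $r=\max\{\rfd_RM,\depth N\}$.

(2) We use only the Ext modules of degree at most $r=\max\{t-\depth M,\depth N\}$.
This number is unchanged by completion, so by Remark \ref{facts}(5) we may assume that $R$ is complete.
Put $A=N^\dagger$ and $B=M^\dagger$.
Then
$$
\RHom_R(A,B)\simeq\RHom_R(M,N),\qquad\RHom_R(B,A)\simeq\RHom_R(N,M),
$$
and we have to show that $A$ and $B$ are perfect.
If $\Gid_RN<\infty$, then $\Gdim_RA<\infty$, and Theorem \ref{thmB}(2) applies.

Suppose that $\Gid_RM<\infty$, so that $\Gdim_RB<\infty$.
By \eqref{rfdhom} and Theorem \ref{thmB}(1), it suffices to prove that $\rfd_RM\le t-\depth M$.
Let $\p\in\supp M$.
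Formula \eqref{depth} gives $\depth B_\p=\depth D_\p=-\dim R/\p$.
Applying the same formula to $B\simeq B^{**}$ and to $M\simeq B^\dagger$, we find
$$
\sup(B^*)_\p=\depth R_\p+\dim R/\p,\qquad\sup B_\p=-\depth M_\p-\dim R/\p.
$$
The supremum of a complex does not increase under localization.
Comparing the sum of these two numbers with its value at $\m$, we conclude that $\depth R_\p-\depth M_\p\le t-\depth M$.
Since $\grade\p\le\depth R_\p$, we are done.
\end{proof}

Over a Gorenstein ring, only the hypothesis on the Ext modules remains.

\begin{cor}\label{corGor}
Let $M$ and $N$ be nonzero finitely generated modules over a Gorenstein local ring $R$.
If $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\max\{\dim R-\depth M,\depth N\}$, then $\pd_RM<\infty$ and $\pd_RN<\infty$.
\end{cor}

Lemma \ref{detect} also gives an unconditional result for Ext modules of finite injective dimension.
The case where $\Ext^i_R(M,N)=0$ for $1\le i\le\dim R$ is due to Ghosh and Takahashi \cite{GT}.

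\begin{prop}\label{inj}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $(R,\m,k)$ of dimension $d$.
If $\id_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le d$, then $\pd_RM<\infty$ and $\id_RN<\infty$.
\end{prop}

\begin{proof}
We may assume that $R$ is complete.
The complex $P=\tau^{\le d}\RHom_R(M,N)$ has finite injective dimension, so $P^\dagger$ is perfect.
Take $u:P\to N$ as in Lemma \ref{detect}.
Since $\depth N\le d$, we have $P\not\simeq0$.
Thus some nonzero finitely generated module has finite injective dimension, and $\depth R=d$ by \cite[Corollary 9.6.2 and Remark 9.6.4]{BH}.

By \eqref{kunneth}, $\E(W)$ is naturally the graded dual of $\T(W^\dagger)$ for $W\in\D^{\rm b}(R)$.
So $u^\dagger:N^\dagger\to P^\dagger$ induces an injection on $\T^{-d}$.
Let $F$ be the minimal free resolution of $N^\dagger$, and $F'$ its subcomplex of terms in degrees at least $-d$.
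As $\inf N^\dagger\ge-d$, we have $F/F'\simeq G[d+1]$ for a finitely generated module $G$.

For perfect $W$ there is a natural isomorphism $\E(W)\cong\T(W)\otimes_k\E(R)$.
It shows that $\E^i(F')=0$ for $i<0$, and that $\E^0(F')=\T^{-d}(F)\otimes_k\E^d(R)$ maps injectively to $\E^0(P^\dagger)$.
Hence $\E^i(F')\to\E^i(F)$ is injective for all $i\le0$.
Moreover, $\depth F=0$ by \eqref{depth}.
The exact sequences
$$
\E^i(F)\to\E^i(G[d+1])\to\E^{i+1}(F')\to\E^{i+1}(F)\qquad(i<0)
$$
now give $\Ext^j_R(k,G)=0$ for all $j\le d$, whence $G=0$.
Thus $N^\dagger$ is perfect and $\id_RN=d$.
It follows that $P\simeq\RHom_R(M,N)$.
So $\E(P)\cong\Hom_k(\T(M),\E(N))$ is bounded, and $\pd_RM<\infty$.
\end{proof}

The bound $d$ in Proposition \ref{inj} cannot be replaced by $d-1$, by Proposition \ref{sharp}(2) below.
We do not know whether it can be replaced by $\max\{\rfd_RM,\depth N\}$ when $R$ is not Gorenstein.

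\section{Examples}

In this section $k$ is a field.
The first example answers Question \ref{QK} in the negative.
It also shows how far $\rfd_RM$ can be from the two earlier bounds.

\begin{ex}\label{counter}
Let $t,m\ge1$ be integers, $S=k[[x_1,\dots,x_t,y_1,\dots,y_m]]$, and
$$
R=S[z]/(z^2,zy_1,\dots,zy_m).
$$
As an $S$-module, $R\cong S\oplus S/(y_1,\dots,y_m)$.
So $\depth R=t$, and $x_1,\dots,x_t$ is an $R$-regular sequence.

(1) The module $M=R/(x_1,\dots,x_t,z)\cong k[[y_1,\dots,y_m]]$ has depth $m$.
It is killed by an $R$-regular sequence of length $t$, so
$$
\Ext^i_R(M,R)=0\quad\text{for all }i<t.
$$
If $\Gdim_RM$ were finite, then $M^*$ would be a nonzero complex with $\sup M^*=t-m<t\le\inf M^*$, which is absurd.
Hence $\pd_RM=\Gdim_RM=\infty$, although the Ext modules vanish in every degree up to $\max\{0,\depth R-\depth M\}$.
For $m\le t$, the module $M\oplus R$ is a counterexample of depth $m$ with a nonzero free dual.

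Thus, for any prescribed positive values of $\depth R$ and $\depth M$, no bound below $\depth R$ works in Theorem \ref{mainA}.
The same is true when $\depth M=0$, as the residue field of a non-Gorenstein ring shows.

(2) Let $L=R/(y_1,\dots,y_{m-1},z)\cong k[[x_1,\dots,x_t,y_m]]$.
The localization of $R$ at the prime ideal $(y_1,\dots,y_{m-1},z)$ is regular of dimension $m-1$, so $\Rfd_RL\ge m-1$.
Now take $\p\in\supp L$ and a prime $\q$ minimal over $\p+(y_m)$.
Then
$$
\grade\p\le\depth R_\q=\dim L_\q-1\le\dim L_\p=\depth L_\p.
$$
Therefore $\rfd_RL=0$, while $\depth R$ and $\Rfd_RL$ can be chosen arbitrarily large, with $\Rfd_RL>\depth R$ if $m>t+1$.
\end{ex}

Next we show that the last Ext module in Theorems \ref{mainA} and \ref{mainB} cannot be omitted.

\begin{prop}\label{sharp}
Let $a$, $s$ and $t$ be integers with $0\le a\le t$ and $0\le s\le t$.
For each of the following conditions, there exist a Cohen--Macaulay local ring $R$ of dimension $t$ and nonzero finitely generated $R$-modules $M$ and $N$ which satisfy it and have $\rfd_RM=a$ and $\depth N=s$.
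\begin{enumerate}[\rm(1)]
\item $\pd_RN<\infty$ and $\pd_R\Ext^i_R(M,N)<\infty$ for all $i<a$, but $\Gdim_RM=\infty$.
\item $R$ is Gorenstein and $\pd_R\Ext^i_R(M,N)<\infty$ for all $i<\max\{a,s\}$, but $\pd_RM=\id_RM=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) together with the case $a\ge s$ of (2).
Read $\Hdim$ as $\Gdim$ for (1) and as $\pd$ for (2).

Assume to begin with that $a\le t-s$.
For (2), let $R$ be any nonregular Gorenstein local ring of dimension $t$.
For (1), let $R$ be a non-Gorenstein Cohen--Macaulay local ring of dimension $t$ which is Gorenstein on the punctured spectrum.
One can take $k[[x,y]]/(x,y)^2$ if $t=0$, the ring $k[[x^3,x^4,x^5]]$ if $t=1$, and the completed $(t+1)$st Veronese subring of a polynomial ring in $t$ variables if $t\ge2$.
In either case the residue field $k$ has infinite $\Hdim$.
By \cite[Theorem 3.8]{EG}, for $n<t$ a finitely generated module $Y$ is an $n$th syzygy if and only if $\depth Y_\p\ge\min\{n,\height\p\}$ for all $\p$.
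In particular, $n$th syzygies are closed under extensions.

Let $x_1,\dots,x_t$ be an $R$-regular sequence and $N=R/(x_1,\dots,x_{t-s})$.
Starting from a $t$th syzygy $Y_a$ of $k$, we construct modules $Y_{a-1},\dots,Y_0$ such that $Y_n$ is an $n$th syzygy.
Given $Y_n$ with $n\ge1$, choose an exact sequence $0\to Y_n\to F\to Y'\to0$ with $F$ free and $Y'$ an $(n-1)$st syzygy.
Let $Y_{n-1}$ be the cokernel of the injective composite
$$
Y_n\longrightarrow F\xrightarrow{(x_1,\dots,x_n)}F^{\oplus n}=:F_{n-1}.
$$
There is an exact sequence $0\to Y'\to Y_{n-1}\to F\otimes_RW\to0$, where $W$ is the cokernel of $(x_1,\dots,x_n):R\to R^{\oplus n}$.
The Koszul complex shows that $W$ is an $(n-1)$st syzygy, and hence so is $Y_{n-1}$.

Put $M=Y_0$.
It has $Y_a$ as an $a$th syzygy, so $\Hdim_RM=\infty$ and $\depth M\ge t-a$.
The first $a$ differentials of the resulting free resolution of $M$ have entries in the ideal $(x_1,\dots,x_a)$, which kills $N$.
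Thus $\Ext^i_R(M,N)\cong\Hom_R(F_i,N)$ has finite projective dimension for $0\le i<a$.
Corollary \ref{corA} forces $t-\depth M=\rfd_RM\ge a$, and so $\rfd_RM=a$.

For an arbitrary triple, put $c=\min\{a,s\}$.
The construction above applies to $(a-c,s-c,t-c)$ and gives a ring $R_0$ with modules $M$ and $N_0$.
Let $R=R_0[[z_1,\dots,z_c]]$ and $N=N_0\otimes_{R_0}R$, and regard $M$ as an $R$-module killed by $z_1,\dots,z_c$.
Then $\depth M=t-a$, $\depth N=s$, $\pd_RN<\infty$, and
$$
\Ext^i_R(M,N)\cong\Ext^{i-c}_{R_0}(M,N_0)
$$
has finite projective dimension over $R$ for $i<a$.
Finally, $\Hdim_RM=\infty$.
For $\pd$ this holds because $R$ is flat over $R_0$, and for $\Gdim$ it follows from the change of rings formula $\Gdim_RM=\Gdim_{R_0}M+c$; see \cite[Theorem 2.2.8]{C}.

It remains to prove (2) when $a<s$.
Consider the complete intersection
$$
R=k[[x_1,\dots,x_t,y_1,\dots,y_t]]/(x_1y_1,\dots,x_ty_t)
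$$
and its quotient rings $M=k[[y_{a+1},\dots,y_t]]$ and $N=k[[x_1,\dots,x_s]]$, obtained by killing the other variables.
The $N$-regular sequence $x_1,\dots,x_s$ kills $M$, so $\Ext^i_R(M,N)=0$ for $i<s$.
The residue field is the quotient of $M$ by an $M$-regular sequence and $R$ is not regular, so $\pd_RM=\infty$.
Over a Gorenstein local ring this is equivalent to $\id_RM=\infty$.
\end{proof}

The other hypotheses of Theorem \ref{mainB} are needed as well.

\begin{ex}
(1) Let $R$ be a non-Gorenstein Cohen--Macaulay local ring with a canonical module $\omega$.
Then $\RHom_R(\omega,\omega)\simeq R$, but $\pd_R\omega=\infty$.
So the assumption on the G-dimension in Theorem \ref{mainB}(1) cannot be removed.

(2) Let $(S,\n,k)$ be a non-Gorenstein Artinian local ring, $R=S[x]/(x^2)$, $M=R/x\n R$ and $N=R/xR$.
Then $\Hom_R(M,N)\cong N$ has G-dimension zero.
The exact sequence $0\to k\to M\to N\to0$ shows that $\Gdim_RM=\infty$.
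Hence Theorem \ref{mainB}(1) has no analogue in which $\pd$ is replaced by $\Gdim$ throughout.

(3) The ring $R=k[[x,y,z]]/(xy,z^2,z(x+y))$ has depth zero.
As a module over $S=k[[x,y]]/(xy)$, it is isomorphic to $S\oplus S/(x+y)$.
From this one sees that $(0:_Rx)=yR$ and $(0:_Ry)=xR$, so $M=R/xR$ is a nonfree module of G-dimension zero.
For $N=R/(y,z)\cong k[[x]]$ we have $\Hom_R(M,N)=0$.
Therefore the range in Theorem \ref{mainB}(1) cannot be replaced by $0\le i\le\depth R$ when only $\Gdim_RM$ is assumed finite.
\end{ex}

\subsection*{Complete intersection dimension}

The same improvement of the range applies to Kimura's result on complete intersection dimension.
For this dimension and for quasi-deformations, see \cite{AGP}.

\begin{cor}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$ with $\pd_RN<\infty$.
Suppose that $R\to R'\leftarrow S$ is a quasi-deformation such that $\pd_S(\Ext^i_R(M,N)\otimes_RR')<\infty$ for all $0\le i\le\rfd_RM$.
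Then $\CIdim_RM<\infty$.
\end{cor}

\begin{proof}
These Ext modules have finite complete intersection dimension, hence finite G-dimension by \cite[Theorem 1.4]{AGP}.
Corollary \ref{corA} gives $\Gdim_RM<\infty$, and so $\rfd_RM=\Rfd_RM$.
The assertion now follows from \cite[Proposition 4.6]{K}, which is the same statement with $\Rfd_RM$ in place of $\rfd_RM$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).
\bibitem{AGP} L. L. Avramov, V. N. Gasharov, and I. V. Peeva, \emph{Complete intersection dimension}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 67--114.
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{CDK} O. Celikbas, S. Dey, and T. Kobayashi, \emph{On the projective dimension of tensor products of modules}, arXiv:2304.04490.
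\bibitem{C} L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. \textbf{1747}, Springer, 2000.
\bibitem{CFF} L. W. Christensen, H.-B. Foxby, and A. Frankild, \emph{Restricted homological dimensions and Cohen--Macaulayness}, J. Algebra \textbf{251} (2002), 479--502.
\bibitem{CFH} L. W. Christensen, H.-B. Foxby, and H. Holm, \emph{Derived category methods in commutative algebra}, Springer, 2024.
\bibitem{CFrH} L. W. Christensen, A. Frankild, and H. Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra \textbf{302} (2006), 231--279.
\bibitem{CS} L. W. Christensen and A. J. Soto Levins, \emph{Homological dimensions of derived Hom complexes}, arXiv:2608.28856.
\bibitem{DHM} S. Dey, R. Holanda, and C. B. Miranda-Neto, \emph{Homological dimensions, the Gorenstein property, and special cases of some conjectures}, arXiv:2405.00152.
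\bibitem{EG} E. G. Evans and P. Griffith, \emph{Syzygies}, London Math. Soc. Lecture Note Ser. \textbf{106}, Cambridge University Press, 1985.
\bibitem{F} H.-B. Foxby, \emph{Isomorphisms between complexes with applications to the homological theory of modules}, Math. Scand. \textbf{40} (1977), 5--19.
\bibitem{GT} D. Ghosh and R. Takahashi, \emph{Auslander--Reiten conjecture and finite injective dimension of Hom}, arXiv:2109.00692.
\bibitem{HJM} R. Holanda, V. H. Jorge-P\'erez, and V. D. Mendoza-Rubio, \emph{On extension modules of finite homological dimension}, arXiv:2504.15224.
\bibitem{IS} S. Iyengar and S. Sather-Wagstaff, \emph{G-dimension over local homomorphisms. Applications to the Frobenius endomorphism}, Illinois J. Math. \textbf{48} (2004), 241--272.
\bibitem{K} K. Kimura, \emph{Finiteness of homological dimensions of Ext modules}, Canad. Math. Bull. (2026); numbering as in arXiv:2508.12843.
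\bibitem{MMN} P. Martins, V. D. Mendoza-Rubio, and Z. Nason, \emph{Finiteness of complete intersection dimensions of RHom complexes and Ext modules}, preprint, 2026.
\end{thebibliography}

\end{document}
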